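\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\para#1{\par\medskip\textbf{#1} \addtocounter{theorem}{1}}

\newcommand\Fq{{\mathbf F}_q}
\newcommand\BZ{\mathbf Z}
\newcommand\BT{\mathbf T}
\newcommand\CC{\mathcal C}
\newcommand\CE{\mathcal E}
\newcommand\CF{\mathcal F}
\newcommand\CL{\mathcal L}
\newcommand\CU{\mathcal U}
\newcommand\CX{\mathcal X}
\newcommand\vL{\varLambda}
\newcommand\la{\lambda}
\newcommand\ep{\epsilon}
\newcommand\z{\zeta}
\newcommand\wh{\widehat}
\newcommand\iv{^{-1}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Av{\operatorname{Av}}
\newcommand\pr{\operatorname{pr}}
\newcommand\supp{\operatorname{supp}}
\newcommand\codim{\operatorname{codim}}

\begin{document}

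\title[Lusztig's conjecture for full even orthogonal groups]
{Lusztig's conjecture for full even orthogonal groups\\ over an arbitrary finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Lusztig's conjecture on almost characters and character sheaves for the disconnected groups $O^{\pm}_{2n}(\Fq)$, and we compute all the scalars in it. The result holds for every prime power $q$, for both forms, on both connected components and in all Lusztig series. It extends Shoji's partial result for split $SO_{2n}$ in characteristic 2, and it removes, for these groups, Waldspurger's assumption that $p$ and $q$ are large.
\end{abstract}

\maketitle

\addtocounter{section}{-1}
\section{Introduction}

The almost characters of a finite reductive group are explicit linear combinations of its irreducible characters. Lusztig conjectured that they are also multiples of the characteristic functions of character sheaves. To obtain character values from this, one has to know the scalars. Shoji [S1] proved the conjecture for connected groups with connected centre, and in [S2] he found the scalars attached to unipotent characters of classical groups in odd characteristic. Waldspurger [W] proved the conjecture, with its scalars, for symplectic and full orthogonal groups over $\Fq$ when $q$ and the characteristic $p$ are large. For $p=2$, Shoji [S3] obtained all the scalars for $Sp_{2n}$. His result for $SO_{2n}$ requires the group to be split and the series to satisfy a further hypothesis, and it says nothing about the other component of $O_{2n}$.

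Here we treat the full groups $O^{+}_{2n}(\Fq)$ and $O^-_{2n}(\Fq)$ for every $q$. We normalize the cuspidal character sheaves explicitly (1.2, 1.3), and show that all the scalars are then equal to $(-1)^{\dim\supp A}$ (Theorem 4.2). On the identity component this removes both hypotheses of [S3, Corollary 6.3] (Corollary 4.3).

The main theorem of [S1] does not apply to a disconnected group, so the proportionality has to be proved as well. We use an operator attached to a negative cycle of the Weyl group. Its adjoint is defined on sheaves, and for a very long cycle it produces any given almost character from one of smaller defect on a larger group. Starting from Deligne--Lusztig characters, we deduce that every almost character comes from a character sheaf. The same operator, for shorter cycles, links consecutive cuspidal sheaves. Combined with Lusztig's homogeneity theorem [L7, L8, L9], this gives their scalars. A congruence modulo a prime divisor of $q+1$ then identifies the non-cuspidal sheaves.

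Several ideas are taken from earlier work. Traces of Hecke operators and the rule of Halverson and Ram [HR] are used in [S3]. Geck [G] and Hetz [H] fix scalars in exceptional groups by intersecting classes with Bruhat cells. The labelling of characters by eigenvalues of intertwining operators follows [DVV, LSZ], and the averaging argument in Section 6 is that of Mirkovi\'c and Vilonen [MV]. The comparison of two inductions by varying a torus character goes back to [L5, S1].

\section{Cuspidal character sheaves}

\para{1.1.}
We identify $\bar{\mathbf Q}_l$ with $\mathbf C$. A quadratic space $V$ over $\Fq$ carries a form $Q$ such that $(x,y)=Q(x+y)-Q(x)-Q(y)$ is non-degenerate. We write $O(V)$ for its finite isometry group and $\mathbf O(V)$ for the algebraic group, with Frobenius map $F$ and identity component $\mathbf{SO}(V)$. If $\dim V$ is even, put $\ep(V)=1$ if $V$ is split and $\ep(V)=-1$ otherwise.

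Let $\CC_n$ be the space of functions on the isomorphism classes of pairs $(V,g)$ with $\dim V=2n$ and $g\in O(V)$. It is the orthogonal sum of the spaces of class functions on $O^+_{2n}(\Fq)$ and $O^-_{2n}(\Fq)$, with their usual inner products, and $\CC_0=\mathbf C$.

Let $G_n$ be the split algebraic group $\mathbf O_{2n}$. Complexes on $G_n$ are always equivariant under the whole of $G_n$, that is, they live on the stack $[G_n/G_n]$. The $\Fq$-points of this stack are the pairs $(V,g)$. Hence a complex $K$ with a mixed structure $F^*K\simeq K$ has a characteristic function $\chi_K\in\CC_n$. Twisting the equivariant structure by the sign character of $G_n/G_n^0$ multiplies $\chi_K$ by $\ep$. A superscript $(m)$ indicates that $\Fq$ is replaced by $\mathbf F_{q^m}$.

For $p$ odd, let $\z$ be the quadratic character of $\Fq^*$. Let $\nu$ be the linear character of $O(V)$ whose value on the reflection in a vector $x$ is $\z(-Q(x))$.

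\para{1.2.}
A cuspidal pair of $G_n$ consists of a class $C$ whose elements have unipotent connected centralizer, and a simple $G_n$-equivariant local system $\CE$ on $C$ which is cuspidal in Lusztig's sense. (Sheaves on the torus $G_1^0$ are regarded as induced.) For $n\ge1$ these pairs are as follows; see [L3], [LS] and [L6, I, \S6; II, \S\S12--13]. The component groups of the centralizers are elementary abelian 2-groups, so $\CE$ has rank one.

\smallskip
(a) Let $p=2$. Then $n=h^2$, the class $C$ is unipotent with Jordan blocks $2,6,\dots,4h-2$, and it carries two cuspidal local systems, which differ by the sign twist. Let $B_k$ be the space $\Fq[\xi]/(\xi-1)^{2k}$ with the operator $\xi$ and the unique invariant quadratic form such that
\[
Q(1)=0,\qquad (1,\xi^i)=0\quad(0<i<k),\qquad (1,\xi^k)=1 .
\]
The two characteristic functions are proportional to $f_C$ and $\ep f_C$, where $f_C$ takes the value 1 on
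\[
B_{2h-1}\oplus B_{2h-3}\oplus\dots\oplus B_3\oplus(\text{a plane with a reflection})
\tag{1.2.1}
\]
for both types of plane.

\smallskip
(b) Let $p$ be odd. Then $2n=m_1^2+m_{-1}^2$, and $g\in C$ has Jordan blocks $1,3,\dots,2m_z-1$ for the eigenvalue $z=\pm1$. Write $V$ as an orthogonal sum of such blocks $J$. The component group is generated by the elements $-1_J$, and its cuspidal characters are those which alternate along the blocks of each eigenvalue. If $J$ has dimension $2i+1$, eigenvalue $z$ and cyclic vector $x$, put
\[
\gamma(J)=\z\bigl(\tfrac12(x,(g+g\iv-2z)^ix)\bigr),\qquad
f_C(V,g)=\prod_{\dim J\equiv3\ (4)}\gamma(J).
\]
The signs $\gamma(J)$ are the invariants of the rational pairs in $C$. Thus the cuspidal local systems on $C$ have characteristic functions proportional to $f_C$, $\ep f_C$ and, if $m_1m_{-1}\ne0$, to $\nu f_C$, $\ep\nu f_C$.

\smallskip
We extend $f_C$ by zero. In both cases $\langle f_C,f_C\rangle=q^{-\codim C}$.

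\para{1.3.}
Put $\CX=\{1\}$ if $p=2$ and $\CX=\{1,\z\}$ if $p$ is odd. For $d=(d_\theta)\in\BZ^{\CX}$, with $d_\z=0$ understood if $p=2$, put
\[
n(d)=d_1^2+d_\z^2,\qquad h(d)=|d_1|+|d_\z|.
\]
Let $C_d\subset G_{n(d)}$ be the class in (a) with $h=h(d)$, or the class in (b) with $m_{\pm1}=|d_1\pm d_\z|$. Each class arises from as many $d$ as it has cuspidal local systems. We put $f_0=1$ and, for $d\neq0$, $C=C_d$ and $c=\codim C$,
\[
f_d=\begin{cases}
q^{c/2}f_C&\text{if }|d_1|\ge|d_\z|\text{ and }(-1)^{h(d)}d_1<0,\\
q^{c/2}\ep f_C&\text{if }|d_1|\ge|d_\z|\text{ and }(-1)^{h(d)}d_1>0,\\
\nu f_{(d_\z,d_1)}&\text{if }|d_1|<|d_\z|.
\end{cases}
\tag{1.3.1}
\]
This labels the cuspidal pairs by $\BZ^{\CX}$ and fixes their mixed structures.

\section{Induction and generalized Green functions}

\para{2.1.}
Let $\dim V_1=2r$, and let $\BT$ be an $F$-stable maximal torus of $\mathbf{SO}(V_1)$. Let $\psi$ be a character of $T=\BT^F$, with associated local system $\CL_\psi$. Let $(C,\CE)$ be the cuspidal pair with function $f_d$, and put $n=r+n(d)$. The conjugates of the elements $t\oplus g$, where $g\in C$ and $t\in\BT$ has distinct eigenvalues, form a subvariety $Y$ of $G_n$. It has a Galois covering with group $W_r=N_{\mathbf O(V_1)}(\BT)/\BT$, the Weyl group of type $B_r$, on which $\CL_\psi\boxtimes\CE$ defines a local system. Let $K$ be the unshifted intersection cohomology extension of its direct image, and put $I_T(\psi,f_d)=\chi_K$.

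The stabilizer $W_\psi\subset W_r$ of $\CL_\psi$ acts on $\CL_\psi$, trivially on the stalk at 1, and hence on $K$. This gives $K[\dim Y]=\bigoplus_E E\otimes A_E$, where $E$ runs over the irreducible representations of $W_\psi$ and the $A_E$ are simple perverse sheaves. An extension of an $F$-stable $E$ to $W_\psi\rtimes\langle F\rangle$, defined over $\mathbf Q$ and with $F$ of finite order, gives a mixed structure on $A_E$ with
\[
(-1)^{\dim Y}\chi_{A_E}=|W_\psi|\iv\sum_{w\in W_\psi}\Tr(wF,E)\,I_{T_w}(\psi_w,f_d).
\tag{2.1.1}
\]
Here $(T_w,\psi_w)$ is the twist of $(T,\psi)$ by $w$.

\para{2.2.}
Let $\wh G_n$ be the set of all such $A_E$, formed over all finite extensions of $\Fq$. The data $(\CL_\psi,d,E)$ are determined by $A_E$ up to conjugacy. Every simple equivariant perverse sheaf which is a sum of Lusztig's character sheaves lies in $\wh G_n$ [L6, VI, \S30]. (The converse follows from the proofs of Proposition 6.1 and Lemma 7.1, since induction preserves character sheaves.) We call the elements of $\wh G_n$ the character sheaves of $G_n$.

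The cuspidal pairs are clean. For $p$ odd this reduces, on passing to the centralizer of the semisimple part, to [L4, V, 23.1]. For $p=2$ see the same reference and [L6, X, \S46]. Therefore the functions (2.1.1), one for each $F$-stable element of $\wh G_n$, form an orthonormal basis of $\CC_n$ ([L4, II, \S10], [L6, IV, \S21; V, \S24]). The powers of these mixed structures again give functions of norm 1.

\para{2.3.}
For $f\in\CC_{n-r}$, let $R_T(\psi,f)\in\CC_n$ be the Lusztig induction [DM] of $\psi\otimes f$ from $L=T\times O(V_0)$ to $O(V_1\oplus V_0)$, taken for both spaces $V_0$ and any choice of parabolic subgroup. It is transitive and respects Lusztig series.

Both $I_T$ and $R_T$ are Harish-Chandra induction if $\BT$ is split. More generally, both commute with Harish-Chandra induction from subgroups $GL_j(\Fq)\times O(V)$. Induction from a maximal torus of a connected group is the same in the two senses for all $q$ [S1, II, Theorem 5.5]. In particular,
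\[
I_T(\psi,f_0)=R_T(\psi,f_0).
\tag{2.3.1}
\]
Finally, for an element with Jordan decomposition $su$, one has the character formula
\[
I_T(\psi,f_d)(su)=\sum_{t\oplus s_0}\psi(t)\,\mathcal Q_{t\oplus s_0}(u)
\tag{2.3.2}
\]
of [L6, IV, \S16]. The sum is over the classes of $L$ contained in the class of $s$. The term $\mathcal Q_{t\oplus s_0}$ is the generalized Green function of the centralizer of $s$ attached to $Z_L(t\oplus s_0)$ and to the function $u_0\mapsto f_d(s_0u_0)$ on unipotent elements. It does not depend on $\psi$. The same formula holds for $R_T$, with Green functions defined by Lusztig induction [DM, \S2].

\section{Symbols and quadratic unipotent characters}

\para{3.1.}
A symbol is an ordered pair of rows
\[
S^+=\{\la^+_j-j+d\mid j\ge1\},\qquad S^-=\{\la^-_j-j-d\mid j\ge1\},
\]
where $d\in\BZ$ and $\la^\pm$ are partitions. Its rank is $d^2+|\la^+|+|\la^-|$. An integer lying in exactly one row is called a single; the number of singles is even.

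A \emph{label} is a tuple of symbols $\vL=(\vL_\theta)_{\theta\in\CX}$, and its rank is the sum of their ranks. It determines $d(\vL)\in\BZ^{\CX}$. We write $d$ also for the label with $d(\vL)=d$ and empty partitions. Put $r_\theta=|\la^+_\theta|+|\la^-_\theta|$. The bipartitions define an irreducible representation $E_\vL$ of $W_\vL=\prod W_{r_\theta}$ in the usual way, $((r),\emptyset)$ being trivial. Let $\theta_\vL$ be the character $\bigotimes\theta^{\otimes r_\theta}$ of the split torus of rank $\sum r_\theta$. Its stabilizer is $W_\vL$. We write $\chi_\vL$ for the right hand side of (2.1.1) with the data $\theta_\vL$, $f_{d(\vL)}$, $E_\vL$.

A family consists of the labels obtained from a given one by redistributing the singles between the rows. Let $Z$ be the disjoint union, over $\theta$, of its sets of singles. In the special label of the family, the singles of each symbol, in decreasing order, lie in $S^+,S^-,S^+,\dots$. Let $\vL^\sharp\subset Z$ be the set of singles whose row in $\vL$ differs from their row in the special label. We put
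\[
\{\vL,\vL'\}=2^{-|Z|/2}(-1)^{\omega(\vL^\sharp,\vL'^\sharp)},\qquad
\omega(Y,Y')=|Y\cap Y'|+|Y||Y'|,
\tag{3.1.1}
\]
within a family, and $\{\vL,\vL'\}=0$ otherwise. Note that $\omega$ is a non-degenerate alternating form on the $\mathbf F_2$-space of subsets of $Z$.

\para{3.2.}
An irreducible character of $O(V)$ is quadratic unipotent if its restriction to $SO(V)$ lies in Lusztig series with $s^2=1$. Let $\CU_n\subset\CC_n$ be the span of these characters. Let $H_\theta\rho$ be the Harish-Chandra induction of $\theta\otimes\rho$ from $\Fq^*\times O(V)$ to $O(\langle e,e'\rangle\oplus V)$, where $e,e'$ is a hyperbolic pair. Let $X$ be the standard intertwining operator on $H_\theta\rho$ attached to the reflection $e\leftrightarrow e'$. It is a sum over the unipotent radical, with no normalizing factor.

We use Lusztig's classification in the following form. It comes from [L1], [L2, 4.23, Ch.~8] and Clifford theory; see [GM, Ch.~4] for the compatibility with Harish-Chandra induction, and [AMR, P, LSZ] for full orthogonal groups.

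\smallskip
(a) The cuspidal quadratic unipotent characters can be labelled $\rho_d$, $d\in\BZ^{\CX}$, so that $\rho_d$ belongs to the space with $\dim V=2n(d)$ and $\ep(V)=(-1)^{h(d)}$, and $X$ has the eigenvalues $q^{n(d)+d_\theta}$ and $-q^{n(d)-d_\theta}$ on $H_\theta\rho_d$. (The classification gives the $|d_\theta|$. Tensoring with the sign character of $O(V)/SO(V)$ negates $X$, and multiplying $Q$ by a non-square negates it for $\theta=\z$ only. So the signs separate the characters with given $|d_\theta|$.)

\smallskip
(b) The endomorphism algebra of $\prod H_\theta^{r_\theta}\rho_d$ is a tensor product of Hecke algebras of types $B_{r_\theta}$. The generators are $X$ and $\theta(-1)T_s$, where $T_s$ is attached to the permutation matrix of a simple transposition. This labels the constituents as $\rho_\vL$ with $d(\vL)=d$, where $\la^+$ belongs to the positive eigenvalue of $X$. The $\rho_\vL$ are all the quadratic unipotent characters. We put
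\[
R_\vL=\sum_{\vL'}\{\vL,\vL'\}\rho_{\vL'} .
\]

\smallskip
(c) If $d(\vL)=0$, then $R_\vL=|W_\vL|\iv\sum_{w\in W_\vL}\Tr(w,E_\vL)R_{T_w}((\theta_\vL)_w,f_0)$.

\smallskip
Statement (c) is Lusztig's multiplicity formula. It concerns only restrictions to $SO(V)$, and it does not depend on the choice of signs in (a). By (2.3.1) it says that $R_\vL=\chi_\vL$ when $d(\vL)=0$.

The operators $X$ for consecutive steps of induction are related by $X\mapsto T_sXT_s$, and $T_s^2=q$ between different characters $\theta$. So they are Jucys--Murphy elements, and we have the following.

\smallskip\noindent
(3.2.1) If $\vL$ has rank $n$, and $\vL'$ arises by replacing $b-1$ by $b$ in $S^\pm_\theta$, then $X$ acts on $\rho_{\vL'}\subset H_\theta\rho_\vL$ as $\pm q^{n+b}$.

\smallskip
Let $\bar\vL$ be obtained by interchanging the rows of all symbols of $\vL$. Then $\rho_{\bar\vL}$ is the sign twist of $\rho_\vL$, and $\rho_\vL$ belongs to the space with $\ep=(-1)^{|\vL^\sharp|}$. Tensoring with $\nu$ exchanges $H_1$ and $H_\z$ and preserves $X$. Hence
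\[
R_{\bar\vL}=\ep R_\vL,\qquad \nu R_{(\vL_1,\vL_\z)}=R_{(\vL_\z,\vL_1)}.
\tag{3.2.2}
\]
The family of $d=(1,0)$ consists of the trivial and sign characters of the two groups $O_2^\pm(\Fq)$, and $R_{(1,0)}$ is the indicator function of the reflections. Thus $R_d=f_d$ if $h(d)\le1$.

\para{3.3.}
Fix $\theta$. For $a\ne b$, define an operator $M^\pm_{a,b}$ on $\bigoplus\CU_n$ as follows. It sends $\rho_\vL$ to $(-1)^i\rho_{\vL'}$, where $\vL'$ is obtained by replacing $b$ by $a$ in $S^\pm_\theta$, and $i$ is the number of entries of that row strictly between $a$ and $b$. The image is zero if the replacement is impossible. Put
\[
M_{a,b}=M^+_{a,b}+M^-_{a,b},\qquad M'_{a,b}=M^+_{a,b}-M^-_{a,b}.
\]
Let $H_{j,\theta}$ be Harish-Chandra induction from $GL_j(\Fq)\times O(V)$, where the first factor carries the Deligne--Lusztig character of $\theta\circ\det$ on a Coxeter torus. By 3.2(b) and the Murnaghan--Nakayama rule,
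\[
H_{j,\theta}=\sum_bM_{b+j,b},\qquad H_{1,\theta}=H_\theta .
\tag{3.3.1}
\]
If $y$ is a single of a family, let $\sigma_y$ multiply each $\rho_\vL$ in the family by $\pm1$ according as $y$ lies in $S^\pm$. Let $\vL^y$ be obtained from $\vL$ by moving every element of $Z\setminus\{y\}$ to the other row.

\begin{lemma}
{\rm(i)} The unitary involution $\CF:\rho_\vL\mapsto R_\vL$ commutes with every $M_{a,b}$.

{\rm(ii)} If $y$ is the $j$-th largest single of its symbol, then $\sigma_yR_\vL=(-1)^{j-1}R_{\vL^y}$.
\end{lemma}

\begin{proof}
(i) Since $[M_{a,b},M_{b,c}]=M_{a,c}$ for distinct $a,b,c$, we may assume $|a-b|=1$. Consider a family on which $M_{a,b}\ne0$.

If exactly one of $a,b$ is a single, then $M_{a,b}$ maps the family bijectively onto another one. That single is replaced by the other number, in the same row, so (3.1.1) is preserved.

If neither is a single, the new family has the singles $Z\cup\{a,b\}$, and $\rho_\vL$ is sent to the sum of the two characters with $\sharp$-sets $\vL^\sharp$ and $\vL^\sharp\cup\{a,b\}$. We have $\omega(\{a,b\},Y)\equiv|Y\cap\{a,b\}|$. So in $\CF M_{a,b}\rho_\vL$ the terms with $|Y\cap\{a,b\}|=1$ cancel and the others are doubled. The result is $M_{a,b}R_\vL$.

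The case of two singles follows by taking adjoints.

(ii) This follows from $\omega(Z\setminus\{y\},Y)\equiv|Y\cap\{y\}|\pmod 2$.
\end{proof}

\section{Lusztig's conjecture}

\para{4.1.}
Let $\tau=(T',\psi,E')$ consist of a torus, a character and an extended representation of $W_\psi$ as in 2.1, such that the semisimple element dual to $\psi$ has no eigenvalue $\pm1$. The torus may have rank 0. Then $W_\psi$ is the Weyl group of a Levi subgroup which is a product of general linear and unitary groups. For $f\in\bigoplus\CU_n$ put
\[
R^\tau(f)=|W_\psi|\iv\sum_{w\in W_\psi}\Tr(wF,E')R_{T'_w}(\psi_w,f),
\]
the induction being taken through this Levi subgroup. By the Jordan decomposition of characters [L2, AMR], the sign of the extension $E'$ can be chosen so that $\rho_{\tau,\vL}=R^\tau(\rho_\vL)$ is an irreducible character. One choice serves for all $\vL$, because the $\Fq$-rank of $\mathbf{SO}(V)$ is additive modulo 2 for spaces of even dimension. Every irreducible character of $O^\pm_{2n}(\Fq)$ is some $\rho_{\tau,\vL}$. The almost characters are
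\[
R_{\tau,\vL}=\sum_{\vL'}\{\vL,\vL'\}\rho_{\tau,\vL'}.
\]
Let $A_{\tau,\vL}$ be the character sheaf, with mixed structure, attached in 2.1 to $\psi\otimes\theta_\vL$, $f_{d(\vL)}$ and $E'\boxtimes E_\vL$. Every $F$-stable element of $\wh G_n$ is of this form.

\begin{theorem}
Let $q$ be any prime power. For all $\tau$ and $\vL$, the sheaf $A=A_{\tau,\vL}\in\wh G_n$ satisfies
\[
R_{\tau,\vL}=(-1)^{\dim\supp A}\chi_A
\]
on the whole of $O^+_{2n}(\Fq)$ and of $O^-_{2n}(\Fq)$. In particular, the cuspidal almost character $R_d$ is the function $f_d$ of {\rm(1.3.1)}.
\end{theorem}

\begin{cor}
Assume that $h(d(\vL))$ is even and $\vL\ne\bar\vL$. Then $A=A_{\tau,\vL}$ is a character sheaf of $G_n^0$. For $V$ of either type, we have on $SO(V)$
\[
(-1)^{\dim\supp A}\chi_A=\sum2\{\vL,\vL'\}\,\rho_{\tau,\vL'}|_{SO(V)} .
\]
The sum is over the pairs $\vL',\bar\vL'$ in the family of $\vL$ which give characters of $O(V)$, and these restrictions are irreducible.
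\end{cor}

\begin{proof}
The class $C_d$ lies in the identity component when $h(d)$ is even, and then $\{\vL,\vL'\}=\{\vL,\bar\vL'\}$. By (3.2.2), the sheaf $A$ and the characters $\rho_{\tau,\vL'}$ differ from their sign twists. So they remain irreducible for the identity component.
\end{proof}

\begin{remark}
If $\vL=\bar\vL$, the corresponding characters of $SO(V)$ are uniform, and they are covered by [S1, II, Theorem 5.5]. Thus for $p=2$ the corollary supplies the scalars left open in [S3], namely those for the non-split group and for the series with $W_\delta\ne Z_\delta$. Theorem 4.2 reduces the character table of $O_{2n}^\pm(\Fq)$ to generalized Green functions; we do not compute the latter here. Our labelling conventions are independent of those of [W].
\end{remark}

The proof of Theorem 4.2 occupies Sections 5--8.

\section{Operators attached to negative cycles}

\para{5.1.}
A \emph{$k$-vector} of $(V,g)$ is a vector $v$ such that $\Pi=\langle v,gv,\dots,g^{k-1}v\rangle$ is totally singular and $\kappa(v)=(v,g^kv)\ne0$. The matrix $(g^iv,g^{k+j}v)_{0\le i,j<k}$ is then triangular and invertible, so $\dim\Pi=k$. Both $V_v=\Pi^\perp/\Pi$ and $(g\Pi)^\perp/g\Pi$ are identified with $(\Pi+g\Pi)^\perp/(\Pi\cap g\Pi)$. Hence $g$ induces an isometry $g_v$ of $V_v$. For $z=\pm1$ we have
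\[
\dim\ker(g-z)\le\dim\ker(g_v-z)+1 .
\tag{5.1.1}
\]
Indeed, an eigenvector orthogonal to $v$ is orthogonal to all $g^iv$. It is not in $\Pi$, by the invertibility just noted, and so it gives an eigenvector of $g_v$.

For $k$ odd and $\theta\in\CX$, define $\Theta_{k,\theta}:\CC_n\to\CC_{n+k}$ by
\[
(\Theta_{k,\theta}f)(V,g)=\sum_{\langle v\rangle}\theta(\kappa(v))\,f(V_v,g_v),
\]
where the sum is over the lines spanned by $k$-vectors.

This can be expressed in group terms. Write $V=\langle e_1,e_1',\dots,e_k,e_k'\rangle\oplus V_0$, with orthogonal hyperbolic pairs $e_i,e_i'$. Let $P=(T\times O(V_0))U$ be the stabilizer of the flag $(\langle e_1,\dots,e_i\rangle)_{i\le k}$, where $T=(\Fq^*)^k$. Let $c$ be the negative cycle
\[
e_1\mapsto e_2\mapsto\dots\mapsto e_k\mapsto e_1'\mapsto\dots\mapsto e_k'\mapsto e_1,
\]
acting trivially on $V_0$. Then $g\in PcP$ if and only if $e_1$ is a $k$-vector and $e_1,ge_1,\dots$ generate this flag. If $g\in Uctg_0U$ with $t\in T$ and $g_0\in O(V_0)$, then $\kappa(e_1)=\det t=t_1\cdots t_k$ and $g_{e_1}=g_0$.

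It follows that $(\Theta_{k,\theta}\rho)(g)$ is the trace of $gT_c$ on $H_\theta^k\rho$, where $T_c$ is the intertwining operator attached to $c$. It also follows that the adjoint operator is
\[
(\Theta^*_{k,\theta}f)(V_0,g_0)=\frac1{|T||U|}\sum_{t\in T}\theta(\det t)\sum_{g\in Uctg_0U}f(V,g).
\tag{5.1.2}
\]

\begin{lemma}
On $\CU_{n+k}$ we have $\Theta^*_{k,\theta}=\sum_bq^{n+b}M'_{b-k,b}$.
\end{lemma}

\begin{proof}
This is a form of [HR, Theorem 2.20]; we give the argument in our normalization. The coefficient of $\rho_{\vL'}$ in $\Theta_{k,\theta}\rho_\vL$ is the trace of $T_c$ on the multiplicity space of $\rho_{\vL'}$ in $H^k_\theta\rho_\vL$. By 3.2(b) this is the Hecke module of skew shape $\vL'/\vL$. The operator $T_c$ is a product of one $X$ and an even number of $T_s$, so the signs $\theta(-1)$ cancel.

The power $T_c^k$ is the product of the $k$ Jucys--Murphy elements. By (3.2.1) it is a scalar $\pm q^i$. Regard $q$ as a variable in the seminormal matrices. The eigenvalues of $T_c$ are then constant multiples of $q^{i/k}$, so its trace is $q^{i/k}$ times the value at $q=1$. That value is the trace of a negative $k$-cycle on a skew module of $W_k$. By the Murnaghan--Nakayama rule it is the coefficient of $\rho_{\vL'}$ in $\sum_bM'_{b,b-k}\rho_\vL$. For the term with index $b$, (3.2.1) gives
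\[
i=\sum_{j=1}^k\bigl((n+j-1)+(b-k+j)\bigr)=k(n+b).
\]
Now take adjoints, using that $\Theta_{k,\theta}$ maps $\CU_n^\perp$ into $\CU_{n+k}^\perp$.
\end{proof}

For $\eta\in\CX$, let $d^\pm$ be the label obtained from $d$ by taking $\la_\eta^\pm=(1)$, and put $D_{d,\eta}=R_{d^+}-R_{d^-}$.

\begin{lemma}
{\rm(i)} If $d(\vL)\ne0$, there are $k$, $\theta$ and $\vL'$ with $h(d(\vL'))=h(d(\vL))-1$ such that $\Theta^*_{k,\theta}R_{\vL'}=\pm q^iR_\vL$. These data, the sign and $i$ do not depend on $q$.

{\rm(ii)} Let $e=|d_\theta|>0$ and $k=2e-1$. Let $d'$ be obtained from $-d$ by lowering the absolute value of its $\theta$-component by 1, and put $N=n(d')+e-1$. Then
\[
\Theta^*_{k,\theta}R_d=q^NR_{d'} .
\]

{\rm(iii)} In the situation of {\rm(ii)}, $\Theta^*_{k,\theta}D_{d,\eta}-q^ND_{d',\eta}$ is $q+1$ times an integral combination of the $R_\vL$.
\end{lemma}

\begin{proof}
If $b$ is the largest single of $\vL_\theta$, then $M'_{a,b}=M_{a,b}\sigma_b$ on the family of $\vL$. So Lemma 3.4 gives
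\[
M'_{a,b}R_\vL=\CF M_{a,b}\,\rho_{\vL^b}.
\tag{5.3.1}
\]

(i) Choose $\theta$ with $d(\vL)_\theta\ne0$, and a single $a$ in the row of $\vL_\theta$ having more singles. Replace $a$ by $b=a+k$, with $k$ odd and large. Call the result $\vL''$, and put $\vL'=(\vL'')^b$. Then $h$ has dropped by 1. For any other entry $b'$ of $\vL'_\theta$, the number $b'-k$ lies in both rows. So only $b$ contributes in Lemma 5.2, and (5.3.1) gives $M'_{a,b}R_{\vL'}=\pm R_\vL$.

(ii) Multiplication by $\ep$ commutes with $\Theta_{k,\theta}$. By (3.2.2) we may therefore assume $d_\theta=e$, here and in (iii). The singles of the $\theta$-symbol are $-e,\dots,e-1$, all in $S^+$, so only $b=e-1$ contributes. In $d^b$ the rows are $\{i<-e\}\cup\{e-1\}$ and $\{i\le e-2\}$. Replacing $e-1$ by $-e$ gives $d'$, with sign $+$.

(iii) If $\eta\ne\theta$, the same computation gives $\Theta^*_{k,\theta}R_{d^\pm}=q^{N+1}R_{d'^{\mp}}$, which proves the claim. Let $\eta=\theta$. For $d^+$ the singles are $-e,\dots,e-2,e$. Only $b=e$ contributes, and (5.3.1) gives $\Theta^*_{k,\theta}R_{d^+}=q^{N+2}R_{d'^+}$.

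For $d^-$ the singles are $-e-1,-e+1,\dots,e-1$. Only $b=e-2$ contributes, and $a=b-k=-e-1$ is the $2e$-th largest single. On this family $M'_{a,b}=-M_{a,b}\sigma_a$, so $M'_{a,b}R_{d^-}=\CF M_{a,b}\rho_{(d^-)^a}$. The rows of $(d^-)^a$ are $\{i\le-e\}$ and $\{i\le e-1\}\setminus\{a\}$. The move passes $2e-2$ entries and yields $d'^-$. Hence $\Theta^*_{k,\theta}R_{d^-}=q^NR_{d'^-}$, and the claim follows.
\end{proof}

\section{From almost characters to character sheaves}

\begin{prop}
For every label $\vL$ of rank $n$, there are a sign and a sheaf $A\in\wh G_n$ with a mixed structure such that $R_\vL^{(m)}=\pm\chi_A^{(m)}$ for all $m\ge1$.
\end{prop}

\begin{proof}
\emph{Step 1.} Let $B=\BT_0U_B$ be a Borel subgroup of $G_n^0$. Let $\Av K$ be the direct image with compact support of $K$ under $G_n\to G_n/U_B$. Call $K$ \emph{monodromic} if, on each $\dot w\BT_0$ with $w\in W_n$, the cohomology sheaves of $\Av K$ are successive extensions of tame rank one local systems of finite order. Character sheaves of $G_n^0$ are monodromic [MV].

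Conversely, the perverse constituents of a monodromic complex $K$ are character sheaves, by an argument of [MV] which applies to either component. Pull $\Av K$ back to $G_n$ and average it over $G^0_n/B$. The result is the convolution of $K$ with the Springer sheaf. The latter has a shifted skyscraper sheaf at 1 as a summand, so a shift of $K$ is a summand of the convolution. By the Bruhat decomposition, the convolution is a successive extension of shifts of the complexes $K^{\CL}_w$ whose constituents are, by definition, the character sheaves [L6, VI].

\emph{Step 2.} We construct a monodromic mixed complex $K_\vL$ with $\chi^{(m)}_{K_\vL}=R^{(m)}_\vL$ for all $m$. If $d(\vL)=0$, a shifted character sheaf supported on $G_n^0$ will do, by 3.2(c). By Lemma 5.3(i) and induction on $h(d(\vL))$, over all ranks at once, it remains to realize $\Theta^*_{k,\theta}$ by an operation on monodromic complexes.

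Use the notation of 5.1 for algebraic groups. Let $\pr:UcG_nU\to G_n$ be the map $ucg_0u'\mapsto g_0$. For a complex $K$ on $G_{n+k}$, put $K'=\pr_!(K|_{UcG_nU})$. The torus $\BT$ acts transitively on $c\BT$ by conjugation, with stabilizer $\{\pm1\}$. So $K'$ is equivariant under $\{\pm1\}\times G_n$, and splits into isotypic parts $K'_\theta$ indexed by $\CX$. The rational orbits in $cT$ are distinguished by $\det t$ modulo squares. Hence (5.1.2) shows that a Tate twist of $K'_\theta$ has characteristic function $\Theta^*_{k,\theta}\chi_K$ over every $\mathbf F_{q^m}$.

Choose compatible Borel subgroups $B'\subset G_n$ and $B\subset G_{n+k}$, so that $U_B=U_{B'}U$. The stalk of $\Av K'$ at $\dot wt$ is $R\Gamma_c(Uc\dot wtU_B,K)$. The complex $\Av K$ is $U$-equivariant, and the $U$-orbits are affine spaces. So $\Av K'|_{\dot w\BT_0}$ is a shift of the pull-back of $\Av K$ under $\dot wt\mapsto c\dot wtU_B$. Thus $K'$ and its summands are monodromic if $K$ is.

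\emph{Step 3.} Write the class of $K_\vL$ as $\sum n_iP_i$, where $n_i\in\BZ\setminus\{0\}$ and the $P_i$ are distinct simple objects among perverse sheaves with mixed structure. By Step 1, $P_i$ is the sum over an $F$-orbit in $\wh G_n$, of length $e_i$ say. On a summand, $F^{e_i}$ acts as $\la_i$ times a structure normalized as in 2.2, fixed once for each orbit. The orbit and $\la_i$ determine $P_i$. Write $i\sim j$ if the orbits agree. Since $R^{(m)}_\vL$ has norm 1, we get from 2.2
\[
1=\sum_{i\sim j}n_in_j\sum_{\mu^{e_i}=\la_i\bar\la_j}\mu^m\qquad(m\ge1).
\]
Let $r$ be the largest or the smallest of the numbers $|\la_i|^{2/e_i}$. The coefficient of $r^m$ is the sum of the $n_i^2$ over those $i$ which attain $r$. By the linear independence of exponentials, $r=1$ in both cases, and $\sum n_i^2=1$. So there is only one $P_i$, and $e_i=1$ by the case $m=1$.
\end{proof}

\section{The scalars in the cuspidal case}

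\begin{lemma}
The function $R_d$ is proportional to the characteristic function of a cuspidal local system on $C_d$.
\end{lemma}

\begin{proof}
By (3.3.1) and Lemma 3.4, $H_\theta^*R_d=0$ for $\theta\in\CX$. No other character of $\Fq^*$ occurs in the Harish-Chandra restriction of a quadratic unipotent character. So $R_d$ is orthogonal to all functions Harish-Chandra induced from $\Fq^*\times O(V)$, and the same holds over every $\mathbf F_{q^m}$. A non-cuspidal sheaf in $\wh G_n$ occurs in such a function for suitable $m$. Hence the sheaf attached to $R_d$ by Proposition 6.1 is cuspidal. Distinct $d$ give distinct sheaves, so by 1.3 every cuspidal pair occurs once. This finishes the case $p=2$.

Let $p$ be odd, and let $m_z(d)$ be the number of blocks with eigenvalue $z$ on the support of $R_d$. In Lemma 5.3(ii) we have $\langle\Theta_{k,\theta}R_{d'},R_d\rangle\ne0$. So some $g$ in the support of $R_d$ has a reduction $g_v$ in the support of $R_{d'}$, and (5.1.1) gives
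\[
m_z(d)\le m_z(d')+1 .
\tag{7.1.1}
\]
Thus $\max_zm_z(d)\le h(d)$. Now $h(d)$ is the corresponding maximum for $C_d$, and the maps $d\mapsto\supp R_d$ and $d\mapsto C_d$ take each value equally often. Summing over the $d$ with given $n(d)$, we see that equality always holds. Since $m_1^2+m_{-1}^2=2n(d)$, the support is $C_d$ or $-C_d$. These coincide if $d_1d_\z=0$.

If $d_1d_\z\neq0$, we must show that the eigenvalue with $h(d)$ blocks is the sign of $d_1d_\z$. If $|d_\theta|\ge2$, this sign is the same for $d$ and $d'$, and so is the eigenvalue, by (7.1.1). We may therefore assume $d=(\pm1,\pm1)$. By (3.2.2), $\nu R_d=R_d$ if $d_1d_\z>0$, and $\nu R_d=\ep R_d$ otherwise. In dimension 4, $\nu=1$ on unipotent elements and $\nu=\ep$ on their negatives. Each of the two classes meets both forms, so the claim follows.
\end{proof}

\para{7.2.}
A \emph{chain} of type $(k_1,\dots,k_h)$ for $(V,g)$ consists of a line spanned by a $k_1$-vector $v_1$, together with a chain $\langle v_2\rangle,\dots,\langle v_h\rangle$ of type $(k_2,\dots,k_h)$ for $(V_{v_1},g_{v_1})$. It is complete if $2\sum k_j=\dim V$. By 5.1, a complete chain is the same as a maximal totally singular flag whose position relative to its image under $g$ is the product of negative cycles of lengths $k_1,\dots,k_h$ on consecutive letters. For decreasing $k_j$ this is an elliptic element of minimal length in its class. Lusztig's homogeneity theorem therefore takes the following form.

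\begin{theorem}[{[L7], [L8, 1.15 and \S3], [L9, 0.3 and 1.1]}]
Let $C\subset G_n$ and $(k_1,\dots,k_h)$ be as follows.

{\rm(a)} For $p=2$, $C$ is unipotent with Jordan blocks $2k_1>\dots>2k_h$.

{\rm(b)} For $p$ odd, $C$ has odd blocks $x_1>\dots>x_h$ for one of the eigenvalues $\pm1$, odd blocks $y_1>\dots>y_b$ for the other, and no other eigenvalue, where $b\le h$. We put $k_j=(x_j+y_j)/2$ for $j\le b$, and $k_j=(x_j-1)/2$, $k_{j+1}=(x_{j+1}+1)/2$ for $j=b+1,b+3,\dots,h-1$.

Then, over $\bar{\mathbf F}_q$, the pairs consisting of $g\in C$ and a chain of this type form exactly one $G_n$-orbit.
\end{theorem}

Since $F$ preserves this orbit, any of its points is fixed by $xF$ for some $x\in G_n$. Hence there is a rational pair $(V,g)$ in $C$ with a rational complete chain, and this $V$ is split.

\begin{prop}
We have $R_d=f_d$ for all $d$.
\end{prop}

\begin{proof}
By 3.2 we may assume $|d_1|\ge|d_\z|$ and $h=h(d)\ge2$. Arrange the pairs $(2i-1,\theta)$, where $1\le i\le|d_\theta|$, as $(k_1,\theta_1),\dots,(k_h,\theta_h)$ with decreasing $k_j$, putting $\z$ first when two lengths are equal. Then $(k_j)$ is the type attached to $C_d$ in Theorem 7.3, and $(k_h,\theta_h)=(1,1)$. Applying Lemma 5.3(ii) $h-1$ times, we find
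\[
\langle\Theta_{k_1,\theta_1}\cdots\Theta_{k_{h-1},\theta_{h-1}}R_{d^*},R_d\rangle>0,\qquad
d^*=((-1)^{h-1}\operatorname{sgn}d_1,\,0).
\]
The function $R_{d^*}$ is supported on reflections. Its value $\delta$ there is 1 in the first case of (1.3.1) and $\ep$ in the second. So the inner product is the sum of
\[
\Phi=\overline{R_d(V,g)}\;\delta(V)\prod_{j<h}\theta_j(\kappa(v_j))
\]
over the rational pairs in $C_d$ equipped with a chain of type $(k_1,\dots,k_{h-1})$ that ends in a reflection. Each term is divided by the order of its automorphism group.

Over $\bar{\mathbf F}_q$ such a chain can be completed. Hence these objects form one $G_n$-orbit. Its stabilizer $S$ centralizes $g$, so $S^0$ is unipotent. By Lemma 7.1, $\Phi$ is proportional to the characteristic function of an equivariant local system of rank one, given by a linear character of $S/S^0$. By Lang's theorem the sum is proportional to the sum of the values of this character. The character is therefore trivial, and
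\[
\Phi\text{ is a positive constant.}
\tag{7.4.1}
\]
Since $R_d$ has norm 1, Lemma 7.1 and 1.2 show that $R_d/f_d$ is a constant of absolute value 1 times one of $1,\ep,\nu,\ep\nu$. The last two are needed only if $p$ is odd and $b=|d_1|-|d_\z|>0$.

If $p=2$, the vectors $1\in B_k$ give a chain for both pairs (1.2.1). By (7.4.1), $R_d/f_d$ is positive on both, and so $R_d=f_d$.

Let $p$ be odd, and let $z$ be an eigenvalue with $h$ blocks. We build a pair in $C_d$ as the orthogonal sum of the following pairs, in this order:
\begin{itemize}
\item for $j=1,\dots,b$, a pair with two blocks, of sizes $2(h-j)+1$ and $2(b-j)+1$ and eigenvalues $z$ and $-z$;
\item for $k=2|d_\z|-1,\dots,3,1$, a pair with two blocks, of sizes $2k+1$ and $2k-1$ and eigenvalue $z$.
\end{itemize}
By Theorem 7.3 we can choose each summand but the last to be split, with a complete chain of type $(k_j)$ or $(k,k)$. The last summand has dimension 2 or 4, and we allow either type for it. In dimension 4 it has a 1-vector, because its singular vectors span it and $(v,(g+g\iv-2z)v)$ is a quadratic form of rank one. Together these give a chain of type $(k_1,\dots,k_{h-1})$.

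We claim that $f_C(V,g)=\prod_{j<h}\theta_j(\kappa(v_j))$. In a summand of the first kind, $\theta_j=1$ and the two sizes are congruent modulo 4. Suppose that they are $\equiv3$. In the notation of 1.2(b), the anisotropic kernel of a block $J$ is represented by $(g-z)^ix$, and $\z(Q((g-z)^ix))=\z(-z)^i\gamma(J)$. Here $i$ is odd, the two eigenvalues are opposite and the summand is split. Hence the product of the two $\gamma(J)$ is 1. In a summand of the second kind only the block $J$ of size $2k+1$ contributes to $f_C$. The first $k$-vector $v$ of that summand gives
\[
\gamma(J)=\z\bigl(\tfrac12(v,(g+g\iv-2z)^kv)\bigr)=\z(\kappa(v)).
\]
This proves the claim.

By (7.4.1), $R_d/f_d$ is positive on all these pairs, and $\ep$ takes both values on them. If $b>0$, the first summand has determinant $-1$. Multiplying its form by a non-square then changes $\nu$ and preserves $\ep$. Hence $R_d=f_d$.
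\end{proof}

\section{Proof of Theorem 4.2}

\begin{prop}
We have $R_\vL=\chi_\vL$ for every label $\vL$.
\end{prop}

\begin{proof}
By (3.3.1) and Lemma 3.4, $H_{j,\theta}$ acts on the $R_\vL$ by the Murnaghan--Nakayama rule for a positive $j$-cycle. By (2.1.1) and 2.3, it acts on the $\chi_\vL$ by the same rule. Applying $\prod H_\theta^{r_\theta}$ to $R_d=f_d$, we get
\[
\sum(\dim E_\vL)R_\vL=\sum(\dim E_\vL)\chi_\vL ,
\]
where both sums are over the labels with given $d$ and $(r_\theta)$. By Proposition 6.1, the $R_\vL$ are multiples of absolute value 1 of distinct members of the orthonormal basis in 2.2. Hence $R_\vL=\chi_{\pi(\vL)}$ for a permutation $\pi$ of the labels. It preserves $d$ and $(r_\theta)$, and commutes with the matrices of the $H_{j,\theta}$. By Proposition 6.1 it is unchanged if $q$ is replaced by a power. We must show that $\pi=1$.

First consider the labels with one box. Replacing $q$ by $q^2$, we may assume that an odd prime $\ell$ divides $q+1$. Let $T=SO(V_1)$ for a non-split plane $V_1$, and let $\psi_\eta$ be the character of $T$ of the same order as $\eta\in\CX$. Then
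\[
I_T(\psi_\eta,f_d)=\chi_{d^+}-\chi_{d^-}=\alpha_{d,\eta}D_{d,\eta},
\]
where $\alpha_{d,\eta}=1$ if $\pi$ fixes $d^\pm$, and $\alpha_{d,\eta}=-1$ otherwise. By 3.2(c), $\alpha_{0,\eta}=1$.

Take $t\in T$ of order $\ell$, and for $f\in\CC_{n+1}$ write $f^t=f(t\oplus\cdot\,)\in\CC_n$. For $g\in C_d$, the centralizer of the semisimple part of $t\oplus g$ lies in $L=T\times O(V_0)$. So by (2.3.2), $\sum_\psi\overline{\psi(t)}I_T(\psi,f_d)$ is the ordinary induction from $L$ of $|T|\,\mathbf 1_{\{t\}}\otimes f_d$. Since the $\chi_\vL$ span $\bigoplus\CU_n$, only the $\psi_\eta$ contribute to the inner product with an element $f$ of this space. Also $\psi_\eta(t)=1$. Frobenius reciprocity now gives
\[
\langle f^t,R_d\rangle=\sum_\eta\alpha_{d,\eta}\langle f,D_{d,\eta}\rangle .
\tag{8.1.1}
\]

Let $d,d',N$ and $\Theta=\Theta_{k,\theta}$ be as in Lemma 5.3(ii). Fix $\eta$, and take $f=R_{d'^+}$. Its values lie in the ring $\mathcal O$ of algebraic integers with $2p$ inverted. The element $t\oplus1$ permutes the lines in the sum defining $(\Theta f)(t\oplus g)$, without changing the terms. Since $t$ has no rational eigenvalue, the fixed lines are those in $V_0$. Hence
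\[
(\Theta f)^t\equiv\Theta(f^t)\pmod{\ell\mathcal O}.
\]
The orders of the centralizers on $C_d$ are units in $\mathcal O$, so we may take the inner product with $R_d$. On the left, (8.1.1) and Lemma 5.3(iii) give $q^N\alpha_{d,\eta}$ modulo $\ell$. On the right, Lemma 5.3(ii) and (8.1.1) give $q^N\alpha_{d',\eta}$. Thus $\alpha_{d,\eta}=\alpha_{d',\eta}$, and all these signs are 1 by induction on $h(d)$.

Now use induction on the number of boxes. Since $\pi$ commutes with the $H_\theta$, the labels $\vL$ and $\pi(\vL)$ give the same set of labels on removing one box. If $\vL$ has two removable boxes, it is the union of these smaller labels. Otherwise it consists of a single rectangle, and a rectangle with at least three boxes is determined by the diagram left on removing its corner. There remain the shapes $(2)$ and $(1,1)$. They occur with opposite signs in $H_{2,\theta}R_d$, so $\pi$ cannot exchange them.
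\end{proof}

\begin{prop}
For all $T$, $\psi$ and $d$ we have $R_T(\psi,f_d)=I_T(\psi,f_d)$.
\end{prop}

\begin{proof}
We prove this by induction on $n=r+n(d)$, together with the following statement.

\smallskip\noindent
$(*_n)$ For orthogonal groups in dimension at most $2n$, even if $p=2$, the two kinds of generalized Green functions in 2.3 agree.

\smallskip
The case $n=0$ is trivial. Assume $(*_{n-1})$, and put $\Delta_\psi=R_T(\psi,f_d)-I_T(\psi,f_d)$. The centralizer of a semisimple element $s$ is a product of general linear groups, unitary groups and the orthogonal groups of its eigenspaces for $\pm1$. By (2.3.2) and $(*_{n-1})$, we have $\Delta_\psi(su)=0$ unless $s$ has an eigenvalue $z=\pm1$ of multiplicity at least $2n-1$. In that case every term of (2.3.2) has $t=z$, because $z$ has even multiplicity in $t$. Therefore
\[
\Delta_\psi(su)=\psi(z)\Delta_1(su),
\]
and it suffices to prove $\Delta_1=0$.

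If $T\subset\{\pm1\}$, then $\BT$ is split and both inductions are Harish-Chandra induction. Otherwise choose $\psi\ne1$ with $\psi(-1)=1$, so that $\Delta_\psi=\Delta_1$. Let $\CU'\subset\CU_n$ be spanned by the $\rho_\vL$ for which $\vL_1$ has rank $d_1^2+r$. It is the span of a union of Lusztig series. It contains $R_T(1,f_d)$ and is orthogonal to $R_T(\psi,f_d)$. By Proposition 8.1 it is also spanned by the corresponding $\chi_\vL$. So it contains $I_T(1,f_d)$ and is orthogonal to $I_T(\psi,f_d)$. Thus $\Delta_1$ lies in $\CU'$ and is orthogonal to $\CU'$, whence $\Delta_1=0$.

It remains to deduce $(*_n)$. In dimension $2n$, take $C_d$ unipotent and restrict to unipotent elements. In dimension $2n-1$, with $p$ odd, add a line to the space, and take $d$ with $d_1-d_\z=1$. Evaluate $\Delta_1=0$ at $su$, where $s$ is the reflection in the new line. By Witt's theorem, (2.3.2) then has a single term, and this term is the Green function in question.
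\end{proof}

\para{8.3.}
Let $A=A_{\tau,\vL}$. The stabilizer of the local system attached to $\psi\otimes\theta_\vL$ is $W_\psi\times W_\vL$. By Proposition 8.2 we may replace $I$ by $R$ in (2.1.1), both for $A$ and for $\chi_\vL$. The transitivity of Lusztig induction and Proposition 8.1 then give
\[
(-1)^{\dim\supp A}\chi_A=R^\tau(\chi_\vL)=R^\tau(R_\vL)=R_{\tau,\vL}.
\]
This completes the proof of Theorem 4.2. \qed

\end{document}
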